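# All rational Hamiltonian structures of the coupled KdV–mKdV system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kersten, Krasil'shchik and Verbovetsky found a local Hamiltonian operator $A$ for the coupled KdV–mKdV system and proved it unique among local, polynomial, $(x,t)$-independent structures. We remove these three restrictions. In any covering of the system, with any number of nonlocal variables, the rational pseudodifferential Noether operators are exactly the operators $f(R)A$, where $R$ is the recursion operator and $f$ is a rational function. They are pairwise compatible Poisson structures, and only the multiples of $A$ are local. We also prove that the Jacobi identity holds automatically for rational skew-adjoint Noether operators of any nondegenerate evolution system of order at least two.

## 1. Introduction

### Setting

Write $u_k,v_k$ for the $x$-derivatives of $u,v$, and put $\mathcal P=\mathbb C[u_k,v_k:k\ge0]$. The coupled KdV–mKdV system is $(u,v)_t=F=(F_1,F_2)$, where

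$$
\begin{aligned}
F_1&=-u_3+6uu_1-3vv_3-3v_1v_2+3u_1v^2+6uvv_1,\\
F_2&=-v_3+3v^2v_1+3uv_1+3u_1v .
\end{aligned}\tag{1}
$$

Let $D=D_x$ and $D_t$ be the total derivatives, and let $\ell$ be the linearization of $F$.

A **covering field** is a field $K\supset\mathcal P$ with commuting derivations extending $D$ and $D_t$ whose common kernel is $\mathbb C$. Its elements may depend on $x$, on $t$ and on nonlocal variables. There may be infinitely many nonlocal variables.

A formal pseudodifferential operator in $K((D^{-1}))$ is **rational** if it equals $Q^{-1}P$ with $P,Q\in K[D]$. A matrix operator is rational if its entries are. Rational scalar operators form a skew field. They therefore include every finite expression built from differential operators and their inverses, in particular all weakly nonlocal operators.

A matrix operator $B$ is a **Noether operator**, and $X$ is a **recursion operator**, if respectively

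$$
D_t(B)=\ell B+B\ell^*,\qquad D_t(X)=[\ell,X].\tag{2}
$$

Here $D_t$ acts on coefficients. The first equation is the equation $\ell_{\mathcal E}\circ B+B\circ\ell_{\mathcal E}^*=0$ of [1]. A **Poisson structure** is a rational skew-adjoint operator satisfying the Jacobi identity in the sense of De Sole and Kac [9], recalled in §5. A Hamiltonian structure of the system is a Poisson structure that is also a Noether operator.

### Previously known results

Kersten and Krasil'shchik [2] found a recursion operator for (1), and Sakovich [3] wrote it as a quotient of differential operators with local coefficients. A Lax pair was found in [4], and a bi-Hamiltonian structure of the supersymmetric extension in [5].

The best uniqueness result I know for (1) is Theorem 2 of Kersten, Krasil'shchik and Verbovetsky [1]. It states that

$$
A=\begin{pmatrix}-D^3+4uD+2u_1&2vD\\2vD+2v_1&D\end{pmatrix}
$$

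is a Hamiltonian structure of (1), unique among local, polynomial, $(x,t)$-independent ones. Its proof uses a Hamiltonian functional to bound the weight of the operator.

The same paper finds a nonlocal Noether operator $A'$, displayed in §2, and indicates the resulting hierarchy. The Jacobi identity for $A'$ is checked there only by "simulating" the local calculus. We put

$$R=-A'A^{-1}.$$

Up to sign, this is the recursion operator of [2].

One recursion operator need not generate all the others. Demskoi and Sokolov [6] note that it does for weakly nonlocal recursion operators of KdV, and show that it does not for the Krichever–Novikov and Landau–Lifshitz equations.

Finally, using an argument of Gessler [7], it is proved in [8] that *local* skew-adjoint Noether operators of a nondegenerate evolution system of order greater than one are automatically Hamiltonian.

### New results

**Theorem 1.** *Let $K$ be any covering field of (1).*

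**(a)** *The rational recursion operators with coefficients in $K$ are exactly the operators $f(R)$ with $f\in\mathbb C(z)$. The rational Noether operators are exactly the operators $f(R)A$.*

**(b)** *All the operators $f(R)A$ are Poisson structures, and any two are compatible.*

**(c)** *If $f(R)A$ is a differential operator, then $f$ is constant. The same holds if $f(R)A$ is a differential operator plus a finite sum $\sum a_jD^{-1}b_j^{T}$ with $a_j,b_j\in\mathcal P^2$.*

Part (a) assumes no bound on the order, no homogeneity, no skew-adjointness and no Hamiltonian functional. By Lemma 5, it describes everything that the $\ell^*$-covering method of [1] can produce for (1). The theorem also holds for higher flows (Proposition 8).

**Corollary 2.** *Consider matrix differential operators whose coefficients are smooth functions of $x$, $t$ and finitely many $u_k,v_k$ on a connected open set. In this class every Noether operator of (1) is a constant multiple of $A$, every recursion operator is a constant, and there is no nonzero symplectic operator.*

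Part (b) follows from a general theorem. Consider an evolution system $\partial_tw_i=G_i$, $1\le i\le m$, with linearization $(\ell_{ij})$. Suppose that each $G_i$ lies in a field $\mathcal V$ of rational or meromorphic functions, each depending on $x$, $t$ and finitely many jet variables. Call the system **nondegenerate of order $n$** if there are integers $d_1,\dots,d_m$ such that

$$\ell_{ij}=\sigma_{ij}D^{\,n+d_i-d_j}+\text{lower order terms},\qquad \det(\sigma_{ij})\ne0 .$$

**Theorem 3.** *For a nondegenerate system of order $n\ge2$, every rational skew-adjoint Noether operator with coefficients in $\mathcal V$ is a Poisson structure, and any two are compatible.*

For one space variable, this extends the Hamiltonian statement of [8] to nonlocal operators and weighted symbols. It covers all three examples of [1]: KdV, system (1), and the Boussinesq system with nonzero dispersion, for which $n=2$ and $d=(1,0)$.

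The proof of Theorem 1 uses formal recursion operators and dressing, both standard tools [11, 12]. The main step is that rationality confines all coefficients of a recursion operator to a finite stage of the tower of fields generated by the dressing operator. The differential Galois group of the rest of the tower then forces the operator to be a series in $R^{1/2}$. A spectral curve shows that this series is a rational function of $R$.

## 2. Preliminaries

### Rational operators

The substitution $D\mapsto\xi$ and $u_k,v_k\mapsto0$ for $k\ge1$ is a ring homomorphism

$$\mathcal P((D^{-1}))\to\mathbb C[u,v]((\xi^{-1})),\qquad b\mapsto\widehat b .$$

**Lemma 4.** *(i) If an operator has coefficients in a differential field $\mathcal L$ and is rational over an extension of $\mathcal L$, then it is rational over $\mathcal L$.*

*(ii) If $b\in\mathcal P((D^{-1}))$ is rational, then $\widehat b$ is a rational function of $\xi$ for every $(u,v)\in\mathbb C^2$.*

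*Proof.* An operator $b$ is rational if and only if $Qb$ is differential for some nonzero differential operator $Q$. Equivalently, for some $N$ the negative parts $(D^jb)_-$, $0\le j\le N$, are linearly dependent. This means that all maximal minors of their $(N+1)\times\infty$ coefficient matrix vanish. That condition does not depend on the ambient field, and it is preserved by specialization. ∎

The $\ell^*$-covering of [1] adjoins a vector $p$ with $p_t=-\ell^*p$. For nonlocal structures one also adjoins a finite vector $r$ by compatible equations

$$r_x=Mr+Np,\qquad r_t=M'r+N'p,$$

where $M,M'$ are matrices over $K$ and $N,N'$ are matrix differential operators.

**Lemma 5.** *Let $B_0$ be a matrix differential operator and $B_1$ a matrix over $K$. If $\phi=B_0p+B_1r$ satisfies $D_t\phi=\ell\phi$, then $B_0+B_1(D-M)^{-1}N$ is a rational Noether operator.*

*Proof.* Compatibility means that

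$$M_t-M'_x+[M,M']=0,\qquad D_t(N)-N\ell^*+MN'-M'N-D\circ N'=0 .$$

For $Z=(D-M)^{-1}N$ these identities give

$$(D-M)\big(D_t(Z)-Z\ell^*-M'Z-N'\big)=0,$$

so the second factor vanishes. Hence the substitution $p\mapsto I$, $r\mapsto Z$ turns the two total derivatives into the maps $B\mapsto D\circ B$ and $B\mapsto D_t(B)-B\ell^*$. It therefore turns $D_t\phi=\ell\phi$ into (2). ∎

### The operator $A'$

Put $a=u+iv_1$, $y=(Da-2iva,\ ia)^T$ and $b=(u_1,v_1)^T$. A bar denotes the substitution $i\mapsto-i$. The operator of [1, §7] is

$$
A'=L-3\,bD^{-1}b^T-\tfrac12\,y(D+2iv)^{-1}\bar y^{\,T}-\tfrac12\,\bar y(D-2iv)^{-1}y^T,\tag{3}
$$

where $L_{21}=-L_{12}^*$ and

$$
\begin{aligned}
L_{11}={}&D^5-(8u+5v^2)D^3-(12u_1+15vv_1)D^2\\
&+(16u^2+12uv^2-8u_2-17vv_2-4v_1^2)D\\
&+16uu_1+12uvv_1+6u_1v^2-2u_3-6vv_3-5v_1v_2,\\
L_{12}={}&-4vD^3-5v_1D^2+(11uv+2v^3-4v_2)D+2uv_1+5u_1v-v_3,\\
L_{22}={}&-D^3+(2u+5v^2)D+u_1+5vv_1 .
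\end{aligned}
$$

In [1] the nonlocal part is written using a potential $\theta$ with $\theta_x=v$ and two symmetries $Y_{1,1},Y_{1,2}$. Formula (3) follows from

$$Y_{1,1}+iY_{1,2}=-\tfrac12e^{-2i\theta}y,\qquad e^{-2i\theta}D^{-1}e^{2i\theta}=(D+2iv)^{-1}.$$

The only result about (1) that we import is the following. It is read through Lemma 5.

> **[1, §7].** $A$ and $A'$ are skew-adjoint Noether operators of (1).

### The symbol of $R$

Let $\Delta=\xi^2+4v^2$ and $U=\begin{pmatrix}4v^2&-2v\\-2v&1\end{pmatrix}$. Then

$$
\frac{\widehat A}{\xi}=\begin{pmatrix}4u-\xi^2&2v\\2v&1\end{pmatrix},
$$

$$
\frac{\widehat{A'}}{\xi}=\begin{pmatrix}\xi^4-(8u+5v^2)\xi^2+16u^2+12uv^2&-4v\xi^2+11uv+2v^3\\-4v\xi^2+11uv+2v^3&-\xi^2+2u+5v^2\end{pmatrix}-\frac{u^2}{\Delta}U .
$$

Introduce the matrix

$$
S=\begin{pmatrix}u+2v^2&v(2u-\xi^2)\\v&2v^2\end{pmatrix},\qquad \operatorname{tr}S=u+4v^2,\qquad\det S=v^2\Delta,
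$$

and let $S^\sharp$ be its adjugate. Then

$$
\widehat R=(\xi^2+3v^2-2u)I-2S+\frac u\Delta S^\sharp .\tag{4}
$$

This form is suggested by the Lax pair of [4]. To verify it, check $\widehat R\widehat A=-\widehat{A'}$ using

$$
\frac{S\widehat A}\xi=\begin{pmatrix}4u^2+12uv^2-(u+4v^2)\xi^2&v(4u+4v^2-\xi^2)\\v(4u+4v^2-\xi^2)&4v^2\end{pmatrix},\qquad
\frac{S^\sharp\widehat A}\xi=uU+v\Delta\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

### The square root of $R$

Put

$$E=\begin{pmatrix}D&0\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \Pi=\begin{pmatrix}-2&0\\0&-1\end{pmatrix},$$

and write $\widetilde X=E^{-1}XE$. From (1),

$$
\widetilde\ell=-(D^3+3vJD^2)+O(D).\tag{5}
$$

Call a matrix pseudodifferential operator $Z$ **invariant** if $D_t(Z)=[\widetilde\ell,Z]$. Invariant operators form an algebra, and $X$ is a recursion operator if and only if $\widetilde X$ is invariant.

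Give $D,u_k,v_k$ the weights $1,k+2,k+1$. The operators $E^{-1}AE^{-1}$ and $E^{-1}A'E^{-1}$ have coefficients in $\mathcal P$ and are homogeneous of weights $1$ and $3$. Their leading terms are $\operatorname{diag}(-1,1)D$ and $\operatorname{diag}(1,-1)D^3$.

In particular $A$ is invertible. By (2), $B$ is a Noether operator if and only if $BA^{-1}$ is a recursion operator. So $R$ is a rational recursion operator with coefficients in $\mathcal P$, and $\widetilde R$ is monic and homogeneous of weight $2$. Homogeneity and (4) give

$$
\widetilde R=D^2+2vJD+(2u\Pi-v^2I+v_1C_1)+O(D^{-1})\tag{6}
$$

for some constant matrix $C_1$.

Solving for coefficients recursively gives a unique monic square root of $\widetilde R$, with coefficients in $\mathcal P$:

$$
\Lambda=D+vJ+(u\Pi+v_1C_2)D^{-1}+O(D^{-2}),\qquad C_2=\tfrac12(C_1-J).\tag{7}
$$

It is invariant. Indeed, $Z=D_t(\Lambda)-[\widetilde\ell,\Lambda]$ satisfies $Z\Lambda+\Lambda Z=0$, and comparing leading coefficients gives $Z=0$.

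## 3. Rational recursion operators are series in $\Lambda$

**Proposition 6.** *Every rational invariant operator $Z$ with coefficients in a covering field $K$ equals $\varphi(\Lambda)$ for some $\varphi\in\mathbb C((\mu^{-1}))$.*

*Proof.* **Step 1: commuting with $\Lambda$ lowers the order.** Let $Z=Z_0D^N+\cdots$. By (5), the coefficient of $D^{N+2}$ in the invariance equation gives

$$D(Z_0)+v[J,Z_0]=0.$$

The left side is also the coefficient of $D^N$ in $[\Lambda,Z]$. So $[\Lambda,Z]$ is an invariant operator of order at most $N-1$. Iterating,

$$
\operatorname{ord}\,(\operatorname{ad}\Lambda)^jZ\le N-j\qquad(j\ge0).\tag{8}
$$

Steps 2–5 use only the derivation $D$.

**Step 2: dressing.** Embed $(K,D)$ in a differentially closed field $\Omega$. Its field of constants $C$ is algebraically closed. Choose $x,\varepsilon\in\Omega$ with $Dx=1$, $D\varepsilon=iv\varepsilon$ and $\varepsilon\neq0$. The matrix

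$$\Theta=\frac{\varepsilon+\varepsilon^{-1}}2\,I-\frac{\varepsilon-\varepsilon^{-1}}{2i}\,J$$

is orthogonal and satisfies $D(\Theta)=-vJ\Theta$. Define the differential fields

$$\mathcal M=C(x,\varepsilon,v,v_1,v_2,\dots),\qquad \mathcal L_0=\mathcal M(u,u_1,u_2,\dots).$$

The field $\mathcal M$ is differentially algebraic over $\mathbb C(v,v_1,\dots)$, whereas $u$ is not. Hence $u,u_1,\dots$ are algebraically independent over $\mathcal M$.

We have $\Theta^{-1}\Lambda\Theta=D+\sum_{j\ge1}k_jD^{-j}$, with matrices $k_j$ over $\mathcal L_0$. Look for $W=\sum_{j\ge0}W_jD^{-j}$, with $W_0=I$, such that

$$
(\Theta^{-1}\Lambda\Theta)\,W=WD.\tag{9}
$$

Compare coefficients and eliminate the derivatives of earlier $W_l$ by induction. Equation (9) becomes a triangular linear system

$$D(W_j)=\sum_{l<j}b_{jl}W_l,\qquad b_{jl}\in\operatorname{Mat}_2(\mathcal L_0),$$

which has a solution in $\Omega$. Its first equation is

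$$
D(W_1)=-\Theta^{-1}(u\Pi+v_1C_2)\Theta.\tag{10}
$$

Let $\mathcal L_n$ be the field generated over $\mathcal L_0$ by the entries of $W_1,\dots,W_n$, and let $\mathcal L=\bigcup_n\mathcal L_n$. The operators $WD^{-l}$ also solve (9). So the block unitriangular matrix $(W_{j-l})_{0\le l\le j\le n}$ is a fundamental matrix of the system truncated at $j=n$. Each $\mathcal L_n$ has constant field $C$. Therefore $\mathcal L_n/\mathcal L_0$ is a Picard–Vessiot extension.

We use three standard facts about such extensions [10, Chapter 1]:

- the Galois group is a linear algebraic group over $C$;
- its fixed field is the base field;
- restriction to an intermediate Picard–Vessiot extension is surjective on Galois groups.

**Step 3: the Galois group is large.** Let $\mathcal G$ be the group of differential automorphisms of $\mathcal L/\mathcal L_0$. It maps onto each $\operatorname{Gal}(\mathcal L_n/\mathcal L_0)$. For $\tau\in\mathcal G$, equation (9) shows that $g_\tau=W^{-1}\tau(W)$ commutes with $D$. Thus $\tau\mapsto g_\tau$ is a homomorphism

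$$\mathcal G\to I+D^{-1}\operatorname{Mat}_2(C)[[D^{-1}]].$$

Moreover, $\tau$ fixes $\mathcal L_n$ pointwise if and only if $g_\tau=I+O(D^{-n-1})$.

Let $V$ be the set of coefficients of $D^{-1}$ in the operators $g_\tau$. It is the group $\operatorname{Gal}(\mathcal L_1/\mathcal L_0)$, realized as an algebraic subgroup of the additive group $\operatorname{Mat}_2(C)$. So it is a vector subspace. *We claim that $V$ contains all symmetric matrices.*

Let $\chi$ be a linear form on $\operatorname{Mat}_2(C)$ vanishing on $V$, extended $\Omega$-linearly. Then $h=\chi(W_1)$ is fixed by the Galois group, so $h\in\mathcal L_0$. By (10),

$$Dh\in-u\,\chi(\Theta^{-1}\Pi\Theta)+\mathcal M .$$

If $h$ involved some $u_k$, with $k$ maximal, then $Dh$ would involve $u_{k+1}$. Hence $h\in\mathcal M$, and therefore $\chi(\Theta^{-1}\Pi\Theta)=0$.

For a constant matrix $T$ we have $D(\Theta^{-1}T\Theta)=v\,\Theta^{-1}[J,T]\Theta$. Differentiating twice, we find $\chi(\Theta^{-1}T\Theta)=0$ for $T=\Pi,\ [J,\Pi],\ [J,[J,\Pi]]$. These three matrices span the symmetric matrices, and conjugation by the orthogonal matrix $\Theta$ preserves that space over $\Omega$. So $\chi$ vanishes on all symmetric matrices, which proves the claim.

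In particular $V$ contains

$$e_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad e_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

These satisfy $[e_1,e_2]=2J$, $[e_1,[e_1,e_2]]=4e_2$ and $[e_2,[e_2,e_1]]=4e_1$.

The group commutator of $I+\alpha D^{-j}+\cdots$ and $I+\beta D^{-k}+\cdots$ is $I+[\alpha,\beta]D^{-j-k}+\cdots$. Consequently, for every odd $j\ge1$ there are $\tau_1,\tau_2\in\mathcal G$ with

$$
g_{\tau_1}=I+2^{j-1}e_1D^{-j}+\cdots,\qquad g_{\tau_2}=I+2^{j-1}e_2D^{-j}+\cdots.\tag{11}
$$

**Step 4: $Z$ is defined over a finite stage.** By (9), $\Lambda=(\Theta W)D(\Theta W)^{-1}$. Put

$$Y=(\Theta W)^{-1}Z(\Theta W)=\sum_{j\ge0}Y_jD^{N-j}.$$

The map $\operatorname{ad}D$ differentiates coefficients, so (8) gives $D^{j+1}(Y_j)=0$. Hence the entries of each $Y_j$ lie in $C[x]\subset\mathcal L_0$. It follows that all coefficients of $Z$ lie in $\mathcal L$.

By Lemma 4(i), each entry of $Z$ is $Q^{-1}P$ with $P,Q\in\mathcal L[D]$. These differential operators have only finitely many coefficients. Therefore *all* coefficients of $Z$ lie in a single field $\mathcal L_n$.

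**Step 5: $Y$ is a scalar operator with constant coefficients.** Choose $\tau_1,\tau_2$ as in (11) with $j>n$. They fix $Z$, $\Theta$ and $Y$. Applying them to $Z=\Theta WYW^{-1}\Theta^{-1}$ shows that $Y$ commutes with $g_{\tau_1}$ and $g_{\tau_2}$.

The matrix $g_{\tau_1}g_{\tau_2}-g_{\tau_2}g_{\tau_1}$ is a traceless $2\times2$ matrix over the commutative field $C((D^{-1}))$. Its square is therefore a scalar operator

$$\gamma=\gamma_0D^{-4j}+\cdots,$$

and $\gamma_0\ne0$ because $[e_1,e_2]^2=-4I$. The operator $Y$ commutes with $\gamma$.

Suppose that $Y_k$ is the first coefficient of $Y$ with $D(Y_k)\ne0$. Then $[\gamma,Y]$ has the nonzero leading coefficient $-4j\gamma_0D(Y_k)$, a contradiction. So $Y$ has coefficients in $\operatorname{Mat}_2(C)$.

The traceless part of $Y$ now also commutes with $g_{\tau_1}$ and $g_{\tau_2}$. If it were nonzero, its leading coefficient would be a nonzero traceless matrix commuting with $e_1$ and $e_2$. No such matrix exists. Thus $Y=\varphi(D)I$ and $Z=\varphi(\Lambda)$, where $\varphi=\sum_kc_k\mu^k\in C((\mu^{-1}))$.

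**Step 6: the coefficients are complex numbers.** Subtracting the terms $c_k\Lambda^k$ from $Z$ one at a time shows that each $c_k$ lies in $K$. Since $Dc_k=0$ and $\Lambda$ is invariant,

$$0=D_t(Z)-[\widetilde\ell,Z]=\sum_kD_t(c_k)\Lambda^k .$$

Hence $D_tc_k=0$, and so $c_k\in\mathbb C$. ∎

## 4. The spectral curve

Specialize the symbols to $(u,v)=(2c^2,c)$ with $c\in\mathbb C^*$, and write $\xi=c\zeta$. The eigenvalues of $S$ are $c^2s$, where $(\zeta,s)$ lies on the smooth conic

$$\Gamma:\quad s^2-6s+\zeta^2+4=0 .$$

By (4), the corresponding eigenvalue of $\widehat R$ is $c^2z$, where

$$
z=\zeta^2-1-2s+\frac2s=\frac{(s-1)^2(2-s)}s.\tag{12}
$$

Neither $\Gamma$ nor $z$ depends on $c$.

At the two points $(1,1)$ and $(1,5)$ above $\zeta=1$, the function $z$ takes the values $0$ and $-48/5$. In particular, the two eigenvalues of $\widehat R$ are distinct. At the point $(2i,0)$ the function $s$ is a local coordinate, so $z$ has a **simple pole** there.

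**Proposition 7.** *If $\varphi\in\mathbb C((\mu^{-1}))$ and $\varphi(\Lambda)$ is rational, then $\varphi(\mu)=f(\mu^2)$ for a rational function $f$.*

*Proof.* Fix $c$. Expansion at a point at infinity of $\Gamma$ embeds $\mathbb C(\Gamma)$ in $\mathbb C((\xi^{-1}))$. The matrix $\widehat\Lambda^2=\widehat E^{-1}\widehat R\widehat E$ has an eigenvector $e\in\mathbb C(\Gamma)^2$ with the simple eigenvalue $c^2z$. Hence $\widehat\Lambda e=me$ for some $m\in\mathbb C((\xi^{-1}))$ with $m^2=c^2z$. By (12), $m=\pm\xi+O(1)$.

By Lemma 4(ii), $\varphi(\widehat\Lambda)$ has entries in $\mathbb C(\xi)$. Since $\varphi(\widehat\Lambda)e=\varphi(m)e$, we get $\varphi(m)\in\mathbb C(\Gamma)$. The substitution $\mu\mapsto m$ therefore gives a field embedding

$$\mathcal F:=\mathbb C(\mu^2,\varphi(\mu))\hookrightarrow\mathbb C(\Gamma),\qquad\mu^2\mapsto c^2z .$$

So $\mathcal F$ is a finite extension of $\mathbb C(\mu^2)$, say of degree $d$. Its branch points lie in $c^2\Sigma$, where $\Sigma\subset\mathbb P^1$ is the finite set of branch points of $z$ on the projective conic.

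But $\mathcal F$ does not depend on $c$, and $c\in\mathbb C^*$ is arbitrary. Hence $\mathcal F$ is unramified outside $\{0,\infty\}$, and so it is generated by a $d$-th root of $\mu^2$. Then $z$ is a $d$-th power in $\mathbb C(\Gamma)$. Since $z$ has a simple pole, $d=1$. ∎

**Proof of Theorem 1(a).** Since $\widetilde R$ is monic of positive order, every nonzero polynomial in $R$ is invertible. So for each $f\in\mathbb C(z)$, the operator $f(R)$ is a rational recursion operator with coefficients in $\mathcal P$.

Conversely, let $X$ be a rational recursion operator over $K$. Propositions 6 and 7 give $\widetilde X=f(\Lambda^2)$, that is, $X=f(R)$. The statement on Noether operators follows from the correspondence $B=XA$. ∎

**Proof of Theorem 1(c).** Under either hypothesis, the symbol of $f(R)A$ has no finite pole except possibly $\xi=0$. Also $\det\widehat A=c^4\zeta^2(4-\zeta^2)$. So the matrix $f(\widehat R)$ is regular for $\zeta\ne0,\pm2,\infty$. Its eigenvalue $f(c^2z)$ is then regular at all points of $\Gamma$ above such $\zeta$.

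Apply this at $(2i,0)$, $(1,1)$ and $(1,5)$. We find that $f$ has no pole at $\infty$, at $0$, or at $-48c^2/5$ for any $c\ne0$. Thus $f$ has no poles on $\mathbb P^1$ and is constant. ∎

## 5. The Jacobi identity is automatic

We first recall what we need from De Sole and Kac [9]. Write $w_{k,p}=D^pw_k$. A rational skew-adjoint matrix operator $H$ over $\mathcal V$ defines a $\lambda$-bracket $\mathcal V\times\mathcal V\to\mathcal V((\lambda^{-1}))$ with $\{w_i{}_\lambda w_j\}=H_{ji}(\lambda)$ and

$$
\{a_\lambda b\}=\sum_{k,p}\frac{\partial b}{\partial w_{k,p}}(\lambda+D)^p\{a_\lambda w_k\},\qquad
\{b_\lambda a\}=-\{a_{-\lambda-D}\,b\}.\tag{13}
$$

In the last expression $D$ acts on the coefficients. The bracket satisfies $\{Da_\lambda b\}=-\lambda\{a_\lambda b\}$ and $\{a_\lambda Db\}=(\lambda+D)\{a_\lambda b\}$.

They prove that rationality of $H$ implies *admissibility*. This means that each of the three terms of

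$$\mathcal J_{\lambda,\mu}(a,b,c)=\{a_\lambda\{b_\mu c\}\}-\{b_\mu\{a_\lambda c\}\}-\{\{a_\lambda b\}_{\lambda+\mu}c\}$$

is the expansion of a unique element of

$$\mathcal V_{\lambda,\mu}=\mathcal V[[\lambda^{-1},\mu^{-1},(\lambda+\mu)^{-1}]][\lambda,\mu].$$

By definition, $H$ is a Poisson structure if all $\mathcal J_{ijk}:=\mathcal J_{\lambda,\mu}(w_i,w_j,w_k)$ vanish in $\mathcal V_{\lambda,\mu}$. Two Poisson structures are compatible if their linear combinations are Poisson structures.

An element of $\mathcal V_{\lambda,\mu}$ is a series of homogeneous rational functions of $(\lambda,\mu)$, with degrees bounded above. A nonzero element therefore has a top component. This allows us to adapt Gessler's symbol argument [7, 8].

**Proof of Theorem 3.** Let $H$ be a rational skew-adjoint Noether operator.

*Step 1: $D_t$ is a derivation of the bracket.* Put

$$\delta_\lambda(a,b)=D_t\{a_\lambda b\}-\{D_ta\,{}_\lambda b\}-\{a_\lambda D_tb\}.$$

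Each coefficient of $\{a_\lambda\,\cdot\}$ is a vector field in the variables $w_{k,p}$, and so is its commutator with $D_t$. Also, $D_t$ commutes with $D$. Hence $\delta$ satisfies both identities (13), and so it is determined by its values on generators.

By (13), $\delta_\lambda(w_i,w_j)$ is the symbol of the $(j,i)$ entry of $D_t(H)-H\ell^*-\ell H$, which is zero. So $\delta=0$. Applying this twice gives

$$
D_t\mathcal J_{ijk}=\mathcal J_{\lambda,\mu}(G_i,w_j,w_k)+\mathcal J_{\lambda,\mu}(w_i,G_j,w_k)+\mathcal J_{\lambda,\mu}(w_i,w_j,G_k).\tag{14}
$$

*Step 2: identities for $\mathcal J$.* Expand $\mathcal J_{\lambda,\mu}(a,b,c)$ by the first rule in (13). The terms containing second derivatives of $c$ cancel between the first two summands. Hence

$$
\mathcal J_{\lambda,\mu}(a,b,G_k)=\sum_l\ell_{kl}(\lambda+\mu+D)\,\mathcal J_{\lambda,\mu}(a,b,w_l).\tag{15}
$$

Skew-symmetry and the rules for $D$, applied term by term, give

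$$
\mathcal J_{\lambda,\mu}(a,b,c)=-\mathcal J_{\mu,\lambda}(b,a,c)=-\mathcal J_{\lambda,-\lambda-\mu-D}(a,c,b).\tag{16}
$$

The last substitution preserves $\mathcal V_{\lambda,\mu}$ and its filtration by degree. On top components it acts by $\mu\mapsto-\lambda-\mu$.

*Step 3: top components.* Suppose that some $\mathcal J_{ijk}\ne0$, and let

$$e=\max_{i,j,k}\,(\deg\mathcal J_{ijk}-d_i-d_j-d_k).$$

Let $T_{ijk}$ be the component of $\mathcal J_{ijk}$ of degree $e+d_i+d_j+d_k$. Then $T\neq0$. Put $\sigma(\xi)=(\sigma_{ij}\xi^{\,n+d_i-d_j})$.

Take the component of degree $e+n+d_i+d_j+d_k$ in (14). The left side contributes nothing, because $D_t$ does not raise degrees. By (15) and (16), the right side gives

$$
\big(\sigma(-\lambda)\otimes I\otimes I+I\otimes\sigma(-\mu)\otimes I+I\otimes I\otimes\sigma(\lambda+\mu)\big)\,T=0.\tag{17}
$$

The matrix $\sigma(\xi)$ is conjugate to $\xi^n(\sigma_{ij})$. Let $\kappa_1,\dots,\kappa_m$ be the eigenvalues of $(\sigma_{ij})$ in an algebraic closure of $\mathcal V$. They are nonzero. The eigenvalues of the operator in (17) are

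$$\kappa_\alpha(-\lambda)^n+\kappa_\beta(-\mu)^n+\kappa_\gamma(\lambda+\mu)^n .$$

Since $n\ge2$, the coefficient of $\lambda^{n-1}\mu$ here is $n\kappa_\gamma\ne0$. So the operator is invertible over $\mathcal V(\lambda,\mu)$, and $T=0$, a contradiction.

Thus $H$ is a Poisson structure. Linear combinations of rational skew-adjoint Noether operators are operators of the same kind, which gives compatibility. ∎

**Proof of Theorem 1(b).** Since $A$ and $RA=-A'$ are skew-adjoint, $RA=AR^*$. Hence

$$(f(R)A)^*=-Af(R^*)=-f(R)A.$$

By (5), system (1) is nondegenerate of order $3$, with $d=(1,0)$ and $\sigma=-I$. The operators $f(R)A$ have coefficients in $\mathcal P$, so Theorem 3 applies. ∎

## 6. Consequences

**Proof of Corollary 2.** Let $B$ be a differential Noether operator with smooth coefficients. Fix a point of the infinite jet space above its domain. Consider the formal power series at this point, each involving $x$, $t$ and finitely many jet variables. They form an integral domain containing $\mathcal P$, on which $D$ and $D_t$ act. Let $K$ be its field of fractions.

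Suppose that $h\in K$ and $Dh=0$. The identities $[\partial_{u_{k+1}},D]=\partial_{u_k}$ and $[\partial_{v_{k+1}},D]=\partial_{v_k}$ show, by descending induction, that $h$ is independent of the jet variables. It is then also independent of $x$. If moreover $D_th=0$, then $h\in\mathbb C$. So $K$ is a covering field.

Taylor expansion commutes with $D$ and $D_t$. By Theorem 1(a) and (c), the Taylor series of $B$ at each point is a constant multiple of $A$. Hence $B=cA$, where the smooth function $c$ is the coefficient of $D$ in $B_{22}$, and $dc=0$ everywhere. By connectedness, $c$ is constant.

If $X$ is a differential recursion operator, then $XA$ is a differential Noether operator, so $X$ is constant.

A symplectic operator $N$ of (1) satisfies $D_t(N)+N\ell+\ell^*N=0$. Then $AN$ is a recursion operator, so $N=cA^{-1}$. The symbol of $A^{-1}$ is not polynomial in $\xi$, so $c=0$. ∎

The classification also applies to the higher equations of the hierarchy.

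**Proposition 8.** *Let $G\in\mathcal P^2$ be a symmetry of (1) whose components are homogeneous of weights $n+2$ and $n+1$, where $n\ge2$. Suppose that its linear part is $(u_n,v_n)$. Then Theorem 1 and Corollary 2 hold for the system $(u,v)_t=G$, with the same $A$ and $R$.*

*Proof.* Let $D_G$ be the evolutionary derivation of $G$ and $\ell_G$ its linearization. Since $G$ is a symmetry, $[D_t-\ell,\,D_G-\ell_G]=0$. Hence

$$B=D_G(A)-\ell_GA-A\ell_G^*,\qquad X=D_G(R)-[\ell_G,R]$$

are a differential Noether operator and a rational recursion operator of (1). By Theorem 1, $B=cA$ and $X=f(R)$.

Comparing weights gives $c=0$. By homogeneity,

$$\widetilde\ell_G=D^n+vC_3D^{n-1}+O(D^{n-2})$$

for a constant matrix $C_3$. So $\widetilde X$ has weight $n+2$ and order at most $n+1$. A nonzero operator $f(\widetilde R)$ has a constant leading coefficient, so if it is homogeneous, its order equals its weight. Hence $X=0$.

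Thus the flow of $G$ preserves $A$ and $R$. By (6), the coefficient of $D^n$ in $[\widetilde\ell_G,\widetilde R]=D_G(\widetilde R)$ gives

$$2v_1(nJ-C_3)+2v^2[C_3,J]=0,$$

so $C_3=nJ$. This is the analogue of (5). Step 1 of Proposition 6 goes through with the coefficient of $D^{N+n-1}$ in place of that of $D^{N+2}$. Theorem 3 applies with $d=(1,0)$ and $\sigma=I$. No other step uses the form of the equation. ∎

**Remark.** It is stated in [1, §7] that (1) has no Hamiltonian with respect to $A'$. With the natural choice of primitives, it does have one. Apply (3) to $(1,0)^T$, using

$$D^{-1}u_1=u,\qquad(D+2iv)^{-1}\bar y_1=\bar a,\qquad(D-2iv)^{-1}y_1=a,$$

where $y_1$ is the first component of $y$. This gives

$$A'\binom10=L\binom10-3u\binom{u_1}{v_1}-\binom{uu_1+v_1v_2}{0}=2F.$$

So (1) is bi-Hamiltonian. Its Hamiltonian density is $\tfrac12u$ for $A'$ and, by [1], $\tfrac12(u^2+uv^2-vv_2)$ for $A$.
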